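\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Xo}{\overline{\mathcal X}}
\newcommand{\Yo}{\overline{Y}}
\newcommand{\Zo}{\overline{Z}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\qh}{\widehat{q}}
\newcommand{\qt}{\widetilde{q}}
\newcommand{\rt}{\widetilde{r}}
\newcommand{\Ff}{F_{\!f}}
\newcommand{\Gp}{\Gamma_{\!+}}
\newcommand{\Gf}{\Gamma_{\!f}}
\newcommand{\SpW}{{}^W{\rm Sp}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
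\newtheorem{rem}{Remark}[section]

\begin{document}
\title[A short proof of the formula for spectral pairs]
{A short proof of the formula for spectral pairs of Newton non-degenerate singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jung, Kim, Saito, and Yoon have corrected Steenbrink's conjectural formula for the spectral pairs of a Newton non-degenerate isolated singularity. We give a short proof of their theorem, including the non-convenient and non-prime cases. Each compact face contributes one polynomial in two variables. A single exact sequence on a smooth toric variety bounds its degree and computes its specialization, and a count of cones gives its functional equation. The formula is a formal consequence of these three properties. No Hodge theory on $V$-manifolds and no intersection cohomology of hypersurfaces is needed.
\end{abstract}
\maketitle

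\section*{Introduction}

Let $f\in\C\{x_1,\dots,x_n\}$ vanish at the origin and have an isolated critical point there. Its {\it spectral pairs} $(\al_i,w_i)$ record the Hodge filtration, the weights, and the monodromy eigenvalues on the reduced cohomology of the Milnor fiber $\Ff$, see Section~\ref{S1}. They are collected in the {\it weighted spectrum}
\begin{equation*}
\SpW_f(t,u)=\sum_i t^{\al_i}u^{w_i}.
\end{equation*}

We write $\si\les\Gf$ if $\si$ is a compact face of the Newton polytope $\Gp(f)$. {\it The empty face is allowed, and is included in all sums unless we exclude it.} Let $f_\si$ be the part of $f$ supported on $\si$. We say that $f$ is {\it Newton non-degenerate} if no $f_\si$ with $\si\ne\emptyset$ has a critical point in $(\C^*)^n$. Truncation in a high degree changes neither $\Gp(f)$, nor the $f_\si$, nor (by finite determinacy) the spectral pairs, so we take $f$ to be a polynomial.

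Let $C(\si)$ be the cone over $\si$, with $C(\emptyset)=\{0\}$, and put $d(\si):=\dim C(\si)$, $d_\si:=d(\si)-1$. Let $k(\si)$ be the dimension of the smallest coordinate subspace containing $C(\si)$, and $\ell_\si$ the linear function on the span of $C(\si)$ which equals $1$ on $\si$. Define
\begin{equation}\label{1}
\begin{aligned}
\qh_\si(t)&:=(1-t)^{d(\si)}\sum_{\nu\in C(\si)\cap\Z^n}t^{\ell_\si(\nu)},\\
q_\si(t)&:=\sum_{\tau\les\si}(-1)^{d(\si)-d(\tau)}\,\qh_\tau(t),\\
r_\si(t)&:=\sum_{\si\les\tau\les\Gf}(-1)^{n-k(\tau)}(t-1)^{k(\tau)-d(\tau)}.
\end{aligned}
\end{equation}

Steenbrink's conjecture \cite{St}, in the form given in \cite{Sa}, asserts that $\SpW_f(t,u)$ equals $\sum_\si r_\si(tu^2)\,q_\si(t)\,u^{d_\si}$. This is true if all compact faces are simplices \cite[Theorem 2]{Sa}, and false in general \cite{Da}. Jung, Kim, Saito, and Yoon determined the correction. Call $\si$ {\it prime} if it is a simple polytope. For such $\si\ne\emptyset$, with projective toric variety $\Xo_\si$, put $\rho_\si(t):=\sum_{k\ges1}\dim H^{2k}_{\rm prim}(\Xo_\si)\,t^k$, and let $\rho_\emptyset:=0$.

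\begin{ithm}[{\cite[Theorem 1]{JKSY}}]\label{T1}
Let $f$ be Newton non-degenerate with an isolated singularity at $0$, and suppose that every $\si\les\Gf$ is prime. Put
\begin{equation}\label{2}
\qt_\si:=q_\si-(-1)^{d_\si}\rho_\si,\qquad
\rt_\emptyset:=r_\emptyset+\sum_{\si\les\Gf}(-1)^{d_\si}r_\si\rho_\si,
\end{equation}
and $\rt_\si:=r_\si$ for $\si\ne\emptyset$. Then
\begin{equation}\label{3}
\SpW_f(t,u)=\sum_{\si\les\Gf}\rt_\si(tu^2)\,\qt_\si(t)\,u^{d(\si)-1}.
\end{equation}
\end{ithm}

Note that $f$ need not be convenient. Our proof attaches to each face one polynomial $E_\si(t,u)$, which accounts for all monodromy eigenvalues together. We show that it satisfies a functional equation, has degree at most $d(\si)$ in $u$, and becomes $\pm\qh_\si(t)$ at $u=1$ (Theorem~\ref{T2.1}). The last two facts both come from the exact sequence \eqref{2.6}. The weighted spectrum is an explicit combination of the $E_\si$ (Theorem~\ref{T3.1}). Finally, the exponents of $u$ in $\rho_\si(tu^2)+\sum_{\tau\les\si}E_\tau$ are at most $d(\si)$ and are symmetric about $d(\si)$. So they all equal $d(\si)$, and \eqref{3} follows. We quote only Deligne's Hodge theory of smooth varieties, the formula of Denef and Loeser for the Milnor fiber of an arbitrary function in terms of a resolution, and textbook toric geometry.

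The proof in \cite{JKSY} starts from the descent theorem of \cite{Sa}. It develops a toric Griffiths theorem and then an equivariant one, using $V$-manifolds, prime cuttings, and rational singularities, and treats the integral exponents separately by the weak and hard Lefschetz theorems. For {\it convenient} $f$ with arbitrary faces, Stapledon \cite[Section 6.3]{Sta} had earlier found a formula for the same Hodge numbers, by way of tropical geometry, refined limit mixed Hodge numbers, and local $h$-polynomials of subdivisions. We use neither development.

What is offered here is the shorter argument; the intermediate statements are known in other forms. The plan of combining duality, a bound on weights, and a count of lattice points is due to Danilov and Khovanskii \cite{DK}. For equivariant statements corresponding to Theorem~\ref{T2.1}\,(ii) and (iii), see Matsui and Takeuchi \cite[Section 2]{MT}. Duality relations like Theorem~\ref{T2.1}\,(i), and their solution by Stanley's $g$-polynomials, go back to \cite{DL1}, \cite{BB}, see also \cite{BM}, \cite{KS}, \cite{Sta}. Theorem~\ref{T3.1} is a form of Saito's descent theorem \cite[Theorem 1]{Sa}, compare \cite[Theorem 4.3]{MT} and \cite{BN}. We prove it with a toric resolution and Euler characteristics, as in \cite{Sa}, but reduce the difficulty caused there by the coordinate hyperplanes to the binomial expansion \eqref{3.4}.

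Sections~\ref{S1}--\ref{S3} make no use of primeness. Hence the non-prime version \cite[Theorem 6.1]{JKSY} requires only the recursion for the $g$-polynomials in addition, see Section~\ref{S5}.

\tableofcontents
\numberwithin{equation}{section}

\section{Spectral pairs and Hodge polynomials}\label{S1}

Put $\ee(\al):=e^{2\pi\sqrt{-1}\,\al}$ and $L:=tu^2$. For a mixed Hodge structure $H$ with an automorphism $T_s$ of finite order, let $H_\lambda\subset H_\C$ be the $\lambda$-eigenspace, and define
\begin{equation*}
[H]:=\sum_{\al\in\Q,\,w\in\Z}\dim\Gr_F^{\lfloor\al\rfloor}\Gr^W_wH_{\ee(\al)}\;t^\al\,u^{w+\lceil\al\rceil-\lfloor\al\rfloor}.
\end{equation*}
Thus weights are raised by one when $\al\notin\Z$, as in the Thom--Sebastiani theorem \cite{SS}. The class $[H]$ is additive, and $[H(-1)]=L[H]$. Write $\chi(X):=\sum_j(-1)^j[H^j(X)]$, and define $\chi_c(X)$ and $\chi(X,X')$ likewise with compact supports and relative cohomology. An automorphism $\ga$ of finite order of a variety acts on cohomology by $T_s:=(\ga^*)^{-1}$. On the cohomology of $\Ff$, correspondingly, $T_s$ is the semisimple part of the inverse of the pull-back by the geometric monodromy, see \cite[1.2 and 2.1]{DS}. The definition of spectral pairs in \cite[Section 1]{JKSY} says that $u\,\SpW_f=[\widetilde H^{n-1}(\Ff)]$. As the other reduced cohomology groups vanish, this means
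\begin{equation}\label{1.1}
u\,\SpW_f(t,u)=(-1)^n\bigl(1-\chi(\Ff)\bigr).
\end{equation}

For a fractional Laurent polynomial $P$, put $P^\vee(t,u):=P(t^{-1},u^{-1})$, and write $P=P_1+P_{\ne1}$, where $P_1$ consists of the terms with integral exponent of $t$. Let $X$ be smooth of pure dimension $m$, with an action of $\ga$. Poincar\'e duality reads
\begin{equation}\label{1.2}
\chi(X)=L^m\chi_c(X)_1^\vee+L^{m+1}\chi_c(X)_{\ne1}^\vee,
\end{equation}
because dualizing replaces $(\al,w)$ by $(-\al,-w)$ if $\al\in\Z$, and by $(1-\al,-w)$ otherwise. Suppose that $X$ is the complement, in a smooth projective variety with an action of $\ga$, of smooth $\ga$-stable divisors $D_i$ crossing normally. With $D_I:=\bigcap_{i\in I}D_i$ and $D_I^\circ:=D_I\setminus\bigcup_{i\notin I}D_i$, the weight spectral sequence \cite[3.2]{De} gives
\begin{equation}\label{1.3}
\chi(X)=\sum_I(-L)^{|I|}\chi(D_I)=\sum_I(1-L)^{|I|}\chi_c(D_I^\circ).
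\end{equation}

\begin{rem}\label{R1.1}
Translations act trivially on the cohomology of $(\C^*)^m$, so this torus has $\chi_c=(L-1)^m$ and $\chi=(1-L)^m$. An inclusion of character lattices with free quotient of rank $m$ gives a split surjection of tori. If $\ga$ acts on both by compatible translations, then taking the inverse image of a $\ga$-stable subvariety multiplies $\chi_c$ by $(L-1)^m$.
\end{rem}

\begin{rem}\label{R1.2}
Let $\Xi$ be a fan subdividing a convex cone $\eta$, and $\zeta\in\Xi$. Denoting relative interiors of cones by ${}^\circ$, we have
\begin{equation}\label{1.4}
\sum_{\xi\in\Xi,\ \xi\supset\zeta,\ \xi^\circ\subset\eta^\circ}(-1)^{\dim\xi}=(-1)^{\dim\eta}.
\end{equation}
Indeed, if $B$ is a small open ball around a point of $\zeta^\circ$, the open cell $B\cap\eta^\circ$ is the disjoint union of the open cells $B\cap\xi^\circ$ for these $\xi$, and we take Euler characteristics with compact supports. We shall also use the classical Euler relation for the faces of a polytope:
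\begin{equation}\label{1.5}
\sum_{\tau'\les\tau\les\tau''}(-1)^{d(\tau)}=0\qquad\text{for fixed }\tau'<\tau''.
\end{equation}
\end{rem}

\section{The polynomial of a compact face}\label{S2}

Let $\emptyset\ne\si\les\Gf$. Let $M_\si$ be the lattice of integral points in the span of $\si$, and let $Y_\si$, $Y'_\si$ be the tori with character lattices $M_\si$, $M_\si\cap\ker\ell_\si$. The translation $\ga$ of $Y_\si$ given by $\ga^*x^\nu=\ee(\ell_\si(\nu))\,x^\nu$ fixes $f_\si$. If $\ell_\si(M_\si)=\frac1\delta\Z$, we can write $Y_\si=Y'_\si\times\C^*$, with last coordinate $z$, so that $f_\si=f'_\si z^\delta$ for a function $f'_\si$ on $Y'_\si$, and $\ga$ just multiplies $z$ by $\ee(1/\delta)$. The hypersurfaces
\begin{equation*}
Z_\si:=\{f_\si=1\}\subset Y_\si,\qquad Z'_\si:=\{f'_\si=0\}\subset Y'_\si
\end{equation*}
are smooth and reduced by non-degeneracy, and
\begin{equation}\label{2.1}
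Z_\si/\langle\ga\rangle=Y'_\si\setminus Z'_\si.
\end{equation}
With the trivial action on $Z'_\si$, define
\begin{equation}\label{2.2}
E_\si:=(L-1)\chi_c(Z'_\si)-\chi_c(Z_\si),\qquad E_\emptyset:=1.
\end{equation}

\begin{thm}\label{T2.1}
For any $\si\les\Gf$, with $d:=d(\si)$, we have
\begin{itemize}
\item[(i)] $L^dE_\si^\vee=\sum_{\tau\les\si}(1-L)^{d-d(\tau)}E_\tau$,
\item[(ii)] $\deg_uE_\si\les d$,
\item[(iii)] $E_\si(t,1)=(-1)^d\,\qh_\si(t)$.
\end{itemize}
\end{thm}

\begin{proof}
We may assume $\si\ne\emptyset$, and we drop the index $\si$ from $Y$, $Z$, $\ell$. By \eqref{2.1} we have $\chi_c(Z'_\si)=(L-1)^{d-1}-\chi_c(Z)_1$, so that $E_\si=(L-1)^d-L\chi_c(Z)_1-\chi_c(Z)_{\ne1}$. Hence \eqref{1.2} gives
\begin{equation}\label{2.3}
L^dE_\si^\vee=(1-L)^d-\chi(Z)=\chi(Y,Z).
\end{equation}

The Newton polytope of $h:=f_\si-1$ is the convex hull $\Delta_\si$ of $\si\cup\{0\}$. Choose a smooth projective subdivision of its normal fan. Let $\Yo$ be the resulting compactification of $Y$, with boundary $D$, and let $\Zo$ be the closure of $Z$. For a cone $\xi$, let $O_\xi$ be its orbit and $\Theta$ the face of $\Delta_\si$ on which the elements of $\xi^\circ$ are minimal. Then $\Zo\cap O_\xi$ is cut out by the part of $h$ supported on $\Theta$, divided by a monomial. It is therefore the inverse image, as in Remark~\ref{R1.1}, of
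\begin{equation*}
Z(\Theta):=\emptyset,\ Z_\tau,\ Z'_\tau\quad\text{for}\quad\Theta=\{0\},\ \Delta_\tau,\ \tau\quad\text{respectively}\quad(\emptyset\ne\tau\les\si).
\end{equation*}
These are smooth and reduced, so $\Zo$ is smooth and $D+\Zo$ has normal crossings.

\smallskip
(i) Apply \eqref{1.3} to $Z\subset\Zo$, and then \eqref{1.4} with $\zeta=\{0\}$ to the normal cone of each $\Theta$, which has dimension $d-\dim\Theta$. We obtain
\begin{equation}\label{2.4}
\begin{aligned}
\chi(Z)&=\sum_\xi(1-L)^{\dim\xi}(L-1)^{d-\dim\xi-\dim\Theta}\chi_c(Z(\Theta))\\
&=\sum_{\Theta\ne\emptyset}(1-L)^{d-\dim\Theta}\chi_c(Z(\Theta))
=-\sum_{\emptyset\ne\tau\les\si}(1-L)^{d-d(\tau)}E_\tau.
\end{aligned}
\end{equation}
Together with \eqref{2.3}, this is (i).

\smallskip
(ii) Put $\Om^p:=\Om^p_{\Yo}(\log(D+\Zo))$. The restriction from $\Om_{\Yo}^\bullet(\log D)$ onto $\Om_{\Zo}^\bullet(\log D|_{\Zo})$ has kernel $\Om^\bullet(-\Zo)$. So the degeneration of the Hodge spectral sequence \cite[8.1.9 and 8.3.8]{De} gives
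\begin{equation}\label{2.5}
\Gr_F^pH^{p+i}(Y,Z)=H^i\bigl(\Yo,\Om^p(-\Zo)\bigr).
\end{equation}
The bundle $\Om^1_{\Yo}(\log D)$ is trivialized by the invariant forms on $Y$. Consider the map
\begin{equation*}
\OO^{\oplus(d+1)}=\Om^1_{\Yo}(\log D)\oplus\OO\to\Om^1,\qquad(\omega,a)\mapsto\omega+a\,{\rm d}h/h.
\end{equation*}
Taking residues along $\Zo$ shows that it is surjective, and that $(\omega,a)\mapsto a$ identifies its kernel with $\OO(-\Zo)$. Its exterior powers, twisted by $\OO(-m\Zo)$, are $\ga$-equivariant exact sequences
\begin{equation}\label{2.6}
0\to\Om^{p-1}\bigl(-(m+1)\Zo\bigr)\to\OO(-m\Zo)^{\oplus\binom{d+1}p}\to\Om^p(-m\Zo)\to0.
\end{equation}
The line bundle $\OO(\Zo)$ is nef, and its polytope $\Delta_\si$ has dimension $d$. Hence $H^i(\OO(-m\Zo))=0$ for $i\ne d$ and $m\ges1$, see \cite[Theorem 9.2.7]{CLS}. By \eqref{2.6} and induction on $p$, it follows that $H^i(\Om^p(-m\Zo))=0$ for $p+i<d$ and all $m\ges1$. Thus $H^j(Y,Z)=0$ for $j<d$.

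On the other hand, $H^{j-1}$ of a smooth variety has weights $\ges j-1$, and its part of weight $j-1$ comes from any smooth compactification \cite[3.2.15 and 3.2.17]{De}. For the variety \eqref{2.1}, which is open in $\C^{d-1}\subset{\mathbb P}^{d-1}$, this part is zero in reduced cohomology. So all exponents of $u$ in $[\widetilde H^{j-1}(Z)]$ are at least $j$. The same holds for $[H^j(Y,Z)]$, by the exact sequence $\widetilde H^{j-1}(Z)\to H^j(Y,Z)\to H^j(Y)$. All exponents of $u$ in \eqref{2.3} are therefore at least $d$, which is (ii).

\smallskip
(iii) For a $\ga$-equivariant coherent sheaf $\mathcal G$ on $\Yo$, put
\begin{equation*}
\phi(\mathcal G):=\sum_i\sum_{0\les\beta<1}(-1)^i\dim H^i(\mathcal G)_{\ee(\beta)}\,t^\beta,
\end{equation*}
and let $s_m:=\sum_p(-t)^p\phi(\Om^p(-m\Zo))$. By \eqref{2.5}, $s_1$ is the value of \eqref{2.3} at $u=1$. By \eqref{2.6}, $s_m-ts_{m+1}=(1-t)^{d+1}\phi(\OO(-m\Zo))$. So, as fractional power series,
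\begin{equation*}
s_1=(1-t)^{d+1}\sum_{m\ges1}t^{m-1}\phi\bigl(\OO(-m\Zo)\bigr).
\end{equation*}
The Serre dual of $H^d(\OO(-m\Zo))$ has the basis $x^\nu h^{-m}\omega_0$, where $\omega_0$ is an invariant volume form on $Y$ and $\nu$ runs over the interior lattice points of $m\Delta_\si$. These are the $\nu\in C(\si)^\circ\cap\Z^n$ with $\ell(\nu)<m$, and $T_s$ acts on the dual basis by $\ee(\ell(\nu))$. A given $\nu$ occurs exactly when $m-1\ges\lfloor\ell(\nu)\rfloor$, and so contributes $(-1)^dt^{\ell(\nu)}/(1-t)$ to the last sum. Hence
\begin{equation}\label{2.7}
(L^dE_\si^\vee)(t,1)=(t-1)^d\sum_{\nu\in C(\si)^\circ\cap\Z^n}t^{\ell(\nu)}.
\end{equation}
This holds for every face, including the empty one. Now apply $\vee$ to (i) and multiply by $L^d$, to get $E_\si=\sum_{\tau\les\si}(L-1)^{d-d(\tau)}L^{d(\tau)}E_\tau^\vee$. Since $C(\si)$ is the disjoint union of the $C(\tau)^\circ$, assertion (iii) follows from \eqref{2.7}.
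\end{proof}

\section{From the faces to the Milnor fiber}\label{S3}

We recall the formula of Denef and Loeser, see \cite[Theorem 4.2.1]{DL2} and \cite[3.3 and 3.5]{DL3}. Let $\pi$ be a proper morphism from a smooth variety onto a Zariski neighborhood of $0\in\C^n$. Assume that it is an isomorphism over $\{f\ne0\}$, and that the divisor $\sum_iN_iD_i$ of $\pi^*f$ has simple normal crossings. Locally along $D_I^\circ$ we have $\pi^*f=ab^N$ with $N=\gcd_{i\in I}N_i$ and $a$ a unit. The equations $az^N=1$ define a covering $\widetilde D_I^\circ$ of $D_I^\circ$, on which $\ga$ multiplies $z$ by $\ee(1/N)$. Then
\begin{equation}\label{3.1}
\chi(\Ff)=\sum_{I\ne\emptyset}(1-L)^{|I|-1}\chi_c\bigl(\widetilde D_I^\circ|_{\pi^{-1}(0)}\bigr).
\end{equation}

\begin{thm}\label{T3.1}
If $f$ is Newton non-degenerate, then
\begin{equation}\label{3.2}
1-\chi(\Ff)=\sum_{\si\les\Gf}(1-L)^{k(\si)-d(\si)}E_\si.
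\end{equation}
\end{thm}

\begin{proof}
Let $\Xi$ be a smooth subdivision of the normal fan of $\Gp(f)$ which keeps its smooth cones \cite[Theorem 11.1.9]{CLS}, and let $\pi:\X\to\C^n$ be the associated proper morphism. For $K\subset\{1,\dots,n\}$, let $\xi_K$ be the cone spanned by the unit vectors $e_i$ ($i\in K$). If $\Gp(f)$ meets $\{\nu_i=0\ (i\in K)\}$, the intersection is a face with normal cone $\xi_K$, and so $\xi_K\in\Xi$. This applies to $K=\{i\mid x_i=0\}$ whenever $f(x)\ne0$. Hence $\pi$ is an isomorphism over $\{f\ne0\}$.

For $\emptyset\ne\si\les\Gf$, let $\eta_\si$ be its normal cone, of dimension $n+1-d(\si)$, and put $\Xi_\si:=\{\xi\in\Xi\mid\xi^\circ\subset\eta_\si^\circ\}$. The orbits $O_\xi$ with $\xi$ in some $\Xi_\si$ partition $\pi^{-1}(0)$. Fix $\si$ and a vertex $v$ of $\si$. Let $J$ be the set of the $n-k(\si)$ indices $i$ such that $\nu_i=0$ on $\si$. Then $\xi_J\in\Xi$ and $\xi_J\subset\eta_\si$.

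Let $\xi\in\Xi_\si$ have primitive generators $a_1,\dots,a_j$. On its chart $\C^j\times O_\xi$ we have $\pi^*f=x^vg$, where $g$ restricts to $x^{-v}f_\si$ on $O_\xi$. By non-degeneracy, $\{g=0\}$ is smooth and transversal to $O_\xi$ along this orbit. So \eqref{3.1} applies. The monomial $x^v$ has order $\langle a_i,v\rangle$ along the divisor of $a_i$. This order is zero exactly when $a_i$ vanishes on $\si$, that is, when $a_i$ spans a ray of $\xi_J$. Hence $O_\xi$ lies on $j-c(\xi)$ components of $\{x^v=0\}$, where
\begin{equation*}
c(\xi):=\#\{i\in J\mid e_i\in\xi\}.
\end{equation*}

Over $O_\xi\cap\{g=0\}$ there is one more component. It has multiplicity one, so the covering has degree one. By Remark~\ref{R1.1}, its $\chi_c$ is $(L-1)^{\dim\eta_\si-j}\chi_c(Z'_\si)$.

Over $O_\xi\cap\{g\ne0\}$ we have $N=\gcd_i\langle a_i,v\rangle$. As $\xi$ is smooth, we can write $v=N\mu+v'$ with $\mu\in\Z^n$ and $v'\in\xi^\perp\cap\Z^n$. Thus $\pi^*f=(x^{v'}g)(x^\mu)^N$. Setting $z=x^\mu$ identifies the covering with $\{f_\si=1\}$ in the torus with character lattice $\Z\mu\oplus(\xi^\perp\cap\Z^n)$. This lattice is saturated in $\Z^n$ and contains the vertices of $\si$, so it contains $M_\si$. The linear function with values $1/N$ on $\mu$ and $0$ on $\xi^\perp$ restricts to $\ell_\si$, so the actions of $\ga$ agree. By Remark~\ref{R1.1}, the covering has $\chi_c=(L-1)^{\dim\eta_\si-j}\chi_c(Z_\si)$.

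These two parts enter \eqref{3.1} with the factors $(1-L)^{j-c(\xi)}$ and $(1-L)^{j-c(\xi)-1}$. By \eqref{2.2}, the contribution of $O_\xi$ to $-\chi(\Ff)$ is therefore
\begin{equation}\label{3.3}
(-1)^{\dim\eta_\si-\dim\xi}\,(1-L)^{n-d(\si)-c(\xi)}E_\si.
\end{equation}
For a variable $y$, expand $y^{c(\xi)}$ as the sum of $(y-1)^{|K|}$ over the $K\subset J$ with $\xi_K\subset\xi$. Then \eqref{1.4} with $\zeta=\xi_K$ gives
\begin{equation}\label{3.4}
\sum_{\xi\in\Xi_\si}(-1)^{\dim\eta_\si-\dim\xi}\,y^{c(\xi)}=\sum_{K\subset J}(y-1)^{|K|}=y^{n-k(\si)}.
\end{equation}
Taking $y=(1-L)^{-1}$, we see that the terms \eqref{3.3} add up to $(1-L)^{k(\si)-d(\si)}E_\si$. The empty face supplies the term $1$ in \eqref{3.2}.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S4}

Let $\emptyset\ne\si\les\Gf$ and $d:=d(\si)$. We first recall what $\rho_\si$ is in terms of faces, see \cite[5.2 and 5.6]{Fu}. As $\si$ is simple, the numbers $b_k:=\dim H^{2k}(\Xo_\si)$ satisfy $b_k=b_{d-1-k}$ and
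\begin{equation*}
b(t):=\sum_kb_kt^k=\sum_{\emptyset\ne\tau\les\si}(t-1)^{d_\tau}.
\end{equation*}
The primitive part of $H^{2k}(\Xo_\si)$ has dimension $b_k-b_{k-1}$ if $2k<d$, and is zero otherwise. Therefore
\begin{equation}\label{4.1}
(1-t)\,b(t)=1+\rho_\si(t)-t^d\bigl(1+\rho_\si(t^{-1})\bigr),\qquad\deg\rho_\si<d/2.
\end{equation}

Put $S_\si:=\sum_{\tau\les\si}E_\tau$. By Theorem~\ref{T2.1}\,(i),
\begin{equation*}
L^dS_\si^\vee=\sum_{\tau'\les\si}E_{\tau'}\sum_{\tau'\les\tau\les\si}L^{d-d(\tau)}(1-L)^{d(\tau)-d(\tau')}.
\end{equation*}
If $\tau'\ne\emptyset$, the faces between $\tau'$ and $\si$ form a Boolean lattice, and the inner sum is $(L+1-L)^{d-d(\tau')}=1$. If $\tau'=\emptyset$, the inner sum is
\begin{equation*}
L^d+(1-L)L^{d-1}b(L^{-1})=L^d+(1-L)\,b(L)=1+\rho_\si(L)-L^d\rho_\si(L)^\vee.
\end{equation*}
So $P_\si:=S_\si+\rho_\si(L)$ satisfies $L^dP_\si^\vee=P_\si$, and its exponents of $u$ are symmetric about $d$. They are at most $d$ by Theorem~\ref{T2.1}\,(ii) and \eqref{4.1}. Hence they all equal $d$, and Theorem~\ref{T2.1}\,(iii) yields
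\begin{equation}\label{4.2}
P_\si=u^dP_\si(t,1)=(-u)^d\,\qt_\si(t).
\end{equation}
In terms of $Q_\si:=(-1)^{d(\si)}S_\si$, this says
\begin{equation}\label{4.3}
Q_\si=u^{d(\si)}\,\qt_\si(t)+(-1)^{d_\si}\rho_\si(L),
\end{equation}
which is also true for $\si=\emptyset$.

By \eqref{1.5} we have $(-1)^{d(\tau)}E_\tau=\sum_{\si\les\tau}Q_\si$. So \eqref{1.1} and Theorem~\ref{T3.1} give, with no assumption on the faces,
\begin{equation}\label{4.4}
\begin{aligned}
u\,\SpW_f(t,u)&=\sum_{\tau\les\Gf}(-1)^{n-k(\tau)}(L-1)^{k(\tau)-d(\tau)}\sum_{\si\les\tau}Q_\si\\
&=\sum_{\si\les\Gf}r_\si(L)\,Q_\si.
\end{aligned}
\end{equation}
Insert \eqref{4.3}. The terms $(-1)^{d_\si}r_\si(L)\rho_\si(L)$ add up to $\rt_\emptyset(L)-r_\emptyset(L)$, and $\qt_\emptyset=1$. Dividing by $u$, we obtain \eqref{3}, and Theorem~\ref{T1} is proved.\qed

\section{Non-prime case}\label{S5}

Now let the compact faces be arbitrary, and define $\rho_\si$ by means of primitive intersection cohomology. Put $g_{\si,\emptyset}:=1+\rho_\si$. For $\emptyset\ne\tau\les\si$, let the coefficient of $t^j$ in $g_{\si,\tau}(t)$ be the rank of $\mathcal H^{2j-d_\si}{\rm IC}_{\Xo_\si}\Q$ along the orbit of $\tau$. These are the polynomials $m'_{\si,\tau}$ of \cite[Section 6]{JKSY}. By \cite[Theorems 1.1 and 1.2]{Fi} or \cite[Section 6]{DL1}, they are Stanley's $g$-polynomials of the intervals $[\tau,\si]$ with reversed order. This means that $g_{\si,\si}=1$, that $\deg g_{\si,\tau}<(d(\si)-d(\tau))/2$ for $\tau<\si$, and that
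\begin{equation}\label{5.1}
t^{d(\si)-d(\tau)}g_{\si,\tau}(t^{-1})=\sum_{\tau\les\tau''\les\si}(t-1)^{d(\tau'')-d(\tau)}g_{\si,\tau''}(t).
\end{equation}
Following \cite{JKSY}, set
\begin{equation}\label{5.2}
\qt_\si:=\sum_{\tau\les\si}(-1)^{d(\si)-d(\tau)}g_{\si,\tau}\,\qh_\tau.
\end{equation}
As $\qh_\tau=\sum_{\tau'\les\tau}q_{\tau'}$, this expresses the $\qt_\si$ in terms of the $q_\tau$ by a unitriangular matrix $A(t)$ over $\Z[t]$. Let $(n_{\si,\tau}(t))$ be its inverse, so that $q_\si=\sum_{\tau\les\si}n_{\si,\tau}\qt_\tau$, and put
\begin{equation}\label{5.3}
\rt_\tau:=\sum_{\tau\les\si\les\Gf}r_\si\,n_{\si,\tau}.
\end{equation}
This agrees with \cite{JKSY}: the further corrections $n'_\si$ in \cite[(6.3)]{JKSY} are zero, as one sees by substituting the expression for $q_\si$ just given.

\begin{thm}[{\cite[Theorem 6.1]{JKSY}}]\label{T5.1}
With the definitions \eqref{5.2} and \eqref{5.3}, formula \eqref{3} holds for every Newton non-degenerate $f$ with an isolated singularity at $0$.
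\end{thm}

\begin{proof}
Put $P_\si:=\sum_{\tau\les\si}g_{\si,\tau}(L)E_\tau$. By \eqref{5.1} and Theorem~\ref{T2.1}\,(i),
\begin{equation*}
L^{d(\si)}P_\si^\vee=\sum_{\tau'\les\tau\les\tau''\les\si}(-1)^{d(\tau)-d(\tau')}(L-1)^{d(\tau'')-d(\tau')}g_{\si,\tau''}(L)\,E_{\tau'}=P_\si,
\end{equation*}
since the sum over $\tau$ vanishes by \eqref{1.5} unless $\tau'=\tau''$. Moreover $\deg_uP_\si\les d(\si)$ by Theorem~\ref{T2.1}\,(ii). So \eqref{4.2} follows as before. Because $(-1)^{d(\tau)}E_\tau=\sum_{\tau'\les\tau}Q_{\tau'}$, the matrix $A(L)$ expresses the $(-1)^{d(\si)}P_\si=u^{d(\si)}\qt_\si(t)$ in terms of the $Q_\tau$. Hence $Q_\si=\sum_{\tau\les\si}n_{\si,\tau}(L)\,u^{d(\tau)}\qt_\tau(t)$, and \eqref{4.4} becomes \eqref{3}.
\end{proof}

\section{An example}\label{S6}

As a check on the signs, take $f=x^2+y^2+xz+yz$. This is Danilov's example (see \cite{Da} and \cite[Remark 1.4a]{Sa}) without the term $z^4$, so it is not convenient. The compact faces are a quadrilateral $\si$ and its faces. One finds $r_\tau q_\tau=0$ for the vertices and edges, and
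\begin{equation*}
q_\si=t+t^{3/2},\qquad\rho_\si=t,\qquad r_\si=1,\qquad r_\emptyset=-t.
\end{equation*}
The uncorrected formula would give $t^{3/2}u^2+tu^2-tu$. We have instead $\qt_\si=t^{3/2}$ and $\rt_\emptyset=0$, so that \eqref{3} gives $t^{3/2}u^2$, the weighted spectrum of an ordinary double point in three variables.

\end{document}
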